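# Global Solvability and Blow-Up in Rubinstein's Binary Alloy Solidification Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubinstein's problem describes the freezing of a binary alloy in one space dimension. Heat and solute diffuse on both sides of a sharp front, whose unknown temperature is tied to the concentrations by the phase diagram. We show that global classical solvability is governed by a ratio of material constants. Let $a<b$ be the melting points of the components, $L$ the latent heat and $c_1,c_2$ the heat capacities of the phases. If $\max(c_1,c_2)(b-a)<L$, there is a unique classical solution for as long as both phases are present, for data of any size and arbitrary diffusion coefficients. The constant is optimal. If $\min(c_1,c_2)(b-a)>L$ and one solute diffusivity is small, the speed of the front can blow up in finite time, even from smooth data with no supercooling or superheating.

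## 1 Description of Main Results

### 1.1 Introduction and Motivation

Let a binary alloy occupy an open interval $I\subseteq\mathbb R$, with solid phase $\Omega_1=\{x<s(t)\}$ and liquid phase $\Omega_2=\{x>s(t)\}$. In Rubinstein's model [13], the front $s$, the temperature $\theta$ and the concentration $w$ of the component with the higher melting point satisfy

$$c_i\theta_t=k_i\theta_{xx},\qquad w_t=D_iw_{xx}\qquad\text{in }\Omega_i, \tag{1.1}$$

$$\theta^-=\theta^+=:\mu(t),\qquad w^-=g_1(\mu),\qquad w^+=g_2(\mu), \tag{1.2}$$

$$Ls'=k_1\theta_x^--k_2\theta_x^+, \tag{1.3}$$

$$\gamma(\mu)s'=D_2w_x^+-D_1w_x^-,\qquad \gamma:=g_1-g_2, \tag{1.4}$$

$$s(0)=s_0,\qquad \theta(\cdot,0)=\theta_0,\qquad w(\cdot,0)=w_0. \tag{1.5}$$

The superscripts $\pm$ denote limits at $x=s(t)\pm0$. At a *wall*, that is, a finite endpoint of $I$, we require $w_x=0$, together with either $\theta_x=0$ or a prescribed temperature.

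The positive constants $c_i,k_i,D_i,L$ are the heat capacities, conductivities, solute diffusivities and latent heat. The solidus $g_1$ and the liquidus $g_2$ belong to $C^\infty[a,b]$ and form the usual lens:

$$g_i'>0,\quad g_i(a)=0,\quad g_i(b)=1,\quad \gamma>0\text{ in }(a,b),\quad \gamma'(a)>0>\gamma'(b). \tag{1.6}$$

The liquid is supercooled where $\theta<g_2^{-1}(w)$, and the solid is superheated where $\theta>g_1^{-1}(w)$.

**Global Solvability Problem:** *If there is initially no supercooling or superheating, does (1.1)–(1.5) have a classical solution for as long as both phases are present?*

Rubinstein [13] found a similarity solution with constant $\mu$. Further similarity solutions are given in [16], and formal asymptotics in a slab in [3]. Even the similarity solution can carry supercooled liquid ahead of the front [15]. Weak formulations that admit a mushy zone were developed in [2, 5, 9], but they do not determine the life span of a sharp front. Classical solvability for short times goes back to Petrova [12], who also studied small concentrations. We have not had access to that work and use nothing from it. Related models are treated in [1, 11] and in the appendix of [10]. We know of no earlier global existence theorem for large data, and of no proof that a singularity can form without initial supercooling or superheating.

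For a pure substance the answer is positive [10, 13]. A supercooled pure melt can blow up [14], but does not if the supercooling is less than $L/c_2$ [4, 7]. Two features separate the alloy from this case.

- Supercooling and superheating arise spontaneously, the front need not be monotone, and no comparison principle is available.
- The temperature $\mu(t)$ of the front is unknown. Even for a $\frac12$-Hölder front, it could a priori oscillate without a limit as $t$ approaches a finite time.

We meet the first difficulty with a family of entropies whose source terms on the front cancel. We meet the second by viewing (1.1)–(1.4) as a scalar equation on four half-lines joined at a point. The general route, from a balance law to a $\frac12$-Hölder front and then to a bounded speed, is familiar from scalar problems [6, 7].

### 1.2 Notation

We write
$$\kappa_i=k_i/c_i,\qquad \Delta=c_1-c_2,\qquad N=2\max(c_1,c_2)/L,$$
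and $z_+=\max(z,0)$, $[z]=z^+-z^-$. The heat kernel is $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. The constant $K$ may change from line to line.

Fix $\psi\in C^\infty(\mathbb R)$, positive on $(-1,1)$ and zero elsewhere, with $\int\psi^2=1$. Put $\phi=\psi^2$ and $\phi_r(x)=r^{-1}\phi((x-x_0)/r)$. The centre $x_0$ is specified when needed.

The problem is invariant under
$$(\theta,w,s)\mapsto\big(a+b-\theta(-x,t),\ 1-w(-x,t),\ -s\big). \tag{1.7}$$
This exchanges the constants of the two phases and replaces $g_i(\lambda)$ by $1-g_{3-i}(a+b-\lambda)$.

The only outside results we use are the weak and strong maximum principles, Hopf's boundary lemma, and standard local estimates for the heat equation [8].

### 1.3 Data and Classical Solutions

**Definition 1.1.** The data are *admissible* if:

- $s_0\in I$, the functions $\theta_0,w_0$ are bounded and Lipschitz on each side of $s_0$ and satisfy (1.2), and $0\le w_0\le1$;
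- any prescribed wall temperature is locally Lipschitz on $[0,\infty)$ and agrees with $\theta_0$ at $t=0$;
- the initial and wall temperatures are at most $b$ on the solid side and at least $a$ on the liquid side.

They are *stable* if, in addition, there is no supercooling or superheating at $t=0$.

**Definition 1.2.** A *classical solution* on $[0,T)$ satisfies (1.1)–(1.5) and the wall conditions, and has the following properties for each $T'<T$. The front $s:[0,T']\to I$ is Lipschitz, and is $C^1$ for $t>0$. In each phase, $\theta,w$ are bounded and continuous up to the boundary for $0\le t\le T'$. So are $\theta_x,w_x$ for $0<t\le T'$.

By Lemmas 2.1 and 2.4, admissible data have a unique maximal classical solution. Its life span is denoted by $T$.

### 1.4 Formulation of the Main Results

**Theorem 1.1.** *Suppose that*
$$\max(c_1,c_2)\,(b-a)<L. \tag{1.8}$$
*Then, for all $k_i,D_i>0$ and all admissible data, either $T=\infty$ or $s(t)$ converges to a wall as $t\uparrow T$. In particular, $T=\infty$ if $I=\mathbb R$.*

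**Theorem 1.2.** *Let $I=\mathbb R$ and suppose that*
$$\min(c_1,c_2)\,(b-a)>L. \tag{1.9}$$
*Fix all the constants except one of $D_1,D_2$. There are $\epsilon^*>0$ and stable data, smooth in each closed phase and constant outside a bounded set, such that*
$$T<\infty,\qquad \limsup_{t\uparrow T}\sqrt{T-t}\,|s'(t)|=\infty \tag{1.10}$$
*whenever the remaining diffusivity is at most $\epsilon^*$. The same holds for all admissible data with the same $s_0$ that are within $\epsilon^*$ of these in the supremum norm.*

If (1.8) is strictly reversed, some admissible data blow up, whatever the diffusivities (Remark 3.1). For $c_1=c_2$, the two theorems also locate the exact threshold for global solvability with all stable data and all diffusivities.

We do not decide the case of equality in (1.8). Nor do we decide whether stable data can blow up when $L/(b-a)$ lies between $c_1$ and $c_2$.

## 2 Preliminary Results

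We first reduce the problem to a semilinear system. This gives local solvability (Lemma 2.1), a gradient estimate (Lemma 2.2) and a boundary point principle (Lemma 2.3). We then derive a balance identity, which yields a priori bounds (Lemma 2.4) and the entropies (Lemma 2.5).

Let $(d_1,\dots,d_4)=(\kappa_1,\kappa_2,D_1,D_2)$ and $\beta_j=(-1)^jd_j^{-1/2}$. For $y\ge0$ put
$$u_j(y,t)=\theta(s(t)+y/\beta_j,t)\quad(j=1,2),\qquad u_j(y,t)=w(s(t)+y/\beta_j,t)\quad(j=3,4).$$
Set $(p_1,\dots,p_4)=(k_1/\sqrt{\kappa_1},\,k_2/\sqrt{\kappa_2},\,\sqrt{D_1},\,\sqrt{D_2})$. Then (1.1)–(1.4) become

$$\partial_tu_j=\partial_y^2u_j+\beta_js'\partial_yu_j,\qquad Ls'=-(p_1\partial_yu_1+p_2\partial_yu_2)|_{y=0}, \tag{2.1}$$

$$u_1=u_2=\mu,\quad u_3=g_1(\mu),\quad u_4=g_2(\mu)\qquad\text{at }y=0, \tag{2.2}$$

$$\frac{\gamma(\mu)}L(p_1\partial_yu_1+p_2\partial_yu_2)+p_3\partial_yu_3+p_4\partial_yu_4=0\qquad\text{at }y=0. \tag{2.3}$$

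This system is invariant under parabolic scaling. The four functions
$$v_1=u_1,\qquad v_2=u_2,\qquad v_3=g_1^{-1}(u_3),\qquad v_4=g_2^{-1}(u_4)$$
all equal $\mu$ at $y=0$.

Extend $g_1,g_2$ smoothly to $\mathbb R$, with derivatives that lie between fixed positive constants and coincide outside a small neighbourhood of $[a,b]$. By shrinking this neighbourhood we make $|\gamma|$ so small outside $[a,b]$ that
$$\inf(p_3g_1'+p_4g_2')+L^{-1}(p_1+p_2)\inf\gamma>0.$$
Let $\Gamma'=\gamma/L$ and
$$\Psi(u)=\big(u_2-u_1,\ u_3-g_1(u_1),\ u_4-g_2(u_1),\ p_1\Gamma(u_1)+p_2\Gamma(u_2)+p_3u_3+p_4u_4\big).$$
When the first three components are fixed, the fourth is a function of $u_1$ whose derivative has a positive lower bound. Hence $\Psi$ is a diffeomorphism of $\mathbb R^4$.

For $U=\Psi(u)$, conditions (2.2) and (2.3) say that $U_1=U_2=U_3=\partial_yU_4=0$ at $y=0$. With $B=\operatorname{diag}(\beta_j)$, equation (2.1) becomes
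$$U_t-U_{yy}=\mathcal F[U]:=s'\,\Psi'(u)Bu_y-\Psi''(u)[u_y,u_y]. \tag{2.4}$$
We extend the first three components of $U$ and $\mathcal F$ oddly in $y$, and the fourth evenly. Then (2.4) holds across $y=0$ in the sense of distributions.

**Lemma 2.1.** *For the extended diagram there is a unique maximal classical solution. If $T<\infty$ and $s$ stays away from the walls, then $|\theta|+|w|+|\theta_x|+|w_x|$ is unbounded as $t\uparrow T$.*

*Proof.* First let $I=\mathbb R$. Consider bounded continuous functions $U$ on $\mathbb R\times[0,\tau]$ with the above parities and the given Lipschitz initial value $U_0$, such that $U_y$ is bounded and continuous for $t>0$. Use the norm $\sup|U|+\sup|U_y|$.

With $s'$ defined by (2.1), the map $\mathcal F$ is bounded and Lipschitz from bounded sets into $L^\infty$. For $\tau\le1$, the integral in
$$U(t)=G_t*U_0+\int_0^tG_{t-t'}*\mathcal F[U](t')\,dt'$$
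has norm at most $K\sqrt\tau\|\mathcal F\|_\infty$. The contraction principle gives a unique solution, with $\tau$ depending only on $\|U_0\|_{W^{1,\infty}}$. It lies in $W^{2,1}_{q,\rm loc}$ for every finite $q$, so the change of variables can be reversed. Conversely, every classical solution satisfies the integral equation.

Now suppose the solid has a wall at $x=0$, and $s_0\ge4\delta$. A liquid wall is treated in the same way. Let $\zeta$ be smooth, with $\zeta=0$ for $x\le\delta$ and $\zeta=1$ for $x\ge2\delta$. For each solid field $z$, with diffusivity $d$, take $\hat z=\zeta z$ on $(-\infty,s(t))$ as the unknown. It satisfies
$$\hat z_t-d\hat z_{xx}=-d(2\zeta'W_x+\zeta''W).$$
Here $W$ solves $W_t=dW_{xx}$ on $(0,3\delta)$, with the given initial and wall data and with $W(3\delta,t)=\hat z(3\delta,t)$.

On $[\delta,2\delta]$, the functions $W,W_x$ are bounded and depend Lipschitz continuously on $\hat z(3\delta,\cdot)$ in the supremum norm. Also $|W_{xx}|\le Kt^{-1/2}$ there. A change of $U$ changes $s(t)$ by at most $Kt$ times its norm. The added source is therefore bounded and Lipschitz in $U$, and the contraction argument applies.

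At the fixed point, $\hat z-\zeta W$ is a bounded solution of the heat equation on $x<3\delta$ with zero data. It vanishes, so $W$ and $\hat z$ join to a solution. The existence time depends only on the bounds of the data and the distance to the walls, which gives the last assertion. ∎

The next lemma is the usual small oscillation estimate for systems of quadratic growth. Put $P_r=[0,r]\times[t_0-r^2,t_0]$.

**Lemma 2.2.** *There are $\epsilon_0,K>0$ with the following property. Let $u$ solve (2.1)–(2.3) in $P_r$, with $u_y$ bounded. Suppose that $|v_j-M|\le\epsilon_0$ there for all $j$ and some $M\in[a,b]$. Then $|u_y|\le K/r$ in $P_{r/4}$. For fixed $r$, the functions $u,u_y$ also satisfy a uniform Hölder estimate in $P_{r/4}$.*

*Proof.* Scale to $r=1$, $t_0=0$, and let $Q_\rho=(-\rho,\rho)\times(-\rho^2,0]$. In $Q_1$,
$$\operatorname{osc}U\le K\epsilon_0,\qquad |\mathcal F(y,t)|\le K\big(|U_y(y,t)|^2+|U_y(0,t)|^2\big).$$
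Let $A=\sup_{\rho<1}(1-\rho)\sup_{Q_\rho}|U_y|$. Choose $\rho$ and a point $z\in Q_\rho$ with $(1-\rho)|U_y(z)|\ge A/2$.

Put $d=(1-\rho)/2$ and let $0<\delta\le1$. In the backward cylinder of radius $\delta d$ at $z$ we have $|U_y|\le A/d$. The interior estimate in this cylinder,
$$|U_y(z)|\le K\big((\delta d)^{-1}\operatorname{osc}U+\delta d\,\|\mathcal F\|_\infty\big),$$
gives $A\le K_1(\epsilon_0/\delta+\delta A^2)$ with $K_1\ge1$.

If $A>1$, the choice $\delta=1/(2K_1A)$ yields $1\le4K_1^2\epsilon_0$. Thus $A\le1$ for small $\epsilon_0$. Now $\mathcal F$ is bounded in $Q_{1/2}$, and the Hölder estimate follows. ∎

**Lemma 2.3.** *Let $u$ solve (2.1)–(2.3) in $[0,\rho]\times[t',t_0]$, with $u,u_y$ continuous and $\mu(t_0)\in[a,b]$. Suppose all the $v_j$ are at most $\mu(t_0)$ in this rectangle, or all are at least $\mu(t_0)$. Then $v_3\equiv v_4\equiv\mu(t_0)$ there.*

*Proof.* The four derivatives $\partial_yu_j(0,t_0)$ have a common sign, and $\gamma(\mu(t_0))\ge0$. By (2.3), $\partial_yu_3(0,t_0)=\partial_yu_4(0,t_0)=0$. Apply Hopf's lemma and the strong maximum principle to $u_3$ and $u_4$. ∎

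Let $H,\eta_1,\eta_2$ be $C^2$ functions with
$$\eta_1'(g_1(\lambda))=\eta_2'(g_2(\lambda))=:h(\lambda). \tag{2.5}$$
In $\Omega_i$ put
$$E=E_i(\theta,w)=c_iH(\theta)+\eta_i(w),\qquad \Pi=k_iH(\theta)+D_i\eta_i(w),$$
$$\mathcal D=k_iH''(\theta)\theta_x^2+D_i\eta_i''(w)w_x^2.$$
Then $E_t=\Pi_{xx}-\mathcal D$ in each phase. By (1.2)–(1.4), $-[E]s'-[\Pi_x]=J(\mu)s'$, where
$$J=LH'+\Delta H+\eta_1\circ g_1-\eta_2\circ g_2-h\gamma,\qquad J'=LH''+\Delta H'-h'\gamma. \tag{2.6}$$
Integrating by parts in each phase, we obtain, for smooth $\Phi$ with compact support in $x\in I$,
$$\int E\Phi\,dx\Big|_{t_1}^{t_2}+\iint\mathcal D\Phi=\iint(E\Phi_t+\Pi\Phi_{xx})+\int_{t_1}^{t_2}\big([\Pi]\Phi_x+J(\mu)s'\Phi\big)\Big|_{x=s(t)}dt. \tag{2.7}$$

**Lemma 2.4.** *For admissible data,*
$$0\le w\le1,\qquad a\le\mu\le b,\qquad \theta\le b\text{ in }\Omega_1,\qquad \theta\ge a\text{ in }\Omega_2.$$
*If $T<\infty$, then $\theta$ is bounded up to time $T$. Moreover, either $w\equiv0$, or $w\equiv1$, or $0<w<1$ for $t>0$, including on both sides of the front.*

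*Proof.* Fix $T'<T$. Choose $\Phi(x)>0$, exponentially decaying, with $|\Phi''|\le K\Phi$, and equal to $1$ on a neighbourhood of the walls and of $s([0,T'])$. Identity (2.7) holds for this $\Phi$ when $H=0$.

Take $\eta_i(0)=0$ and a nondecreasing $h$ that equals $-1$ for $\lambda\le a-1/n$ and $0$ for $\lambda\ge a$. Then $\mathcal D\ge0$ and $|J|\le\sup_{[a-1/n,a]}|\gamma|\to0$. Letting $n\to\infty$ gives
$$\int(-w)_+\Phi\,dx\le K\int_0^t\!\!\int(-w)_+\Phi.$$
Hence $w\ge0$, and by symmetry $w\le1$. Thus $\mu\in[a,b]$, and the maximum principle gives the bounds on $\theta$. The same argument with $\eta_i(w)=w$ shows that $w_0\equiv0$ implies $w\equiv0$.

Suppose $w$ vanishes somewhere at a time $t_0>0$. By the strong maximum principle it vanishes at the front, so $\gamma(\mu(t_0))=0$. Then (2.3) and Hopf's lemma give $w_0\equiv0$. The value $1$ is symmetric. ∎

In particular, the solution does not depend on the extension of the $g_i$.

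Given a smooth $H$, we define its *entropy* $E$ by solving
$$h'=(LH''+\Delta H')/\gamma\qquad\text{on }(a,b)$$
and then (2.5), with the additive constants chosen so that $J\equiv0$. By (1.6), $h$ has at most logarithmic singularities. So $\eta_i\in C[0,1]$, and
$$\eta_2(0)-\eta_1(0)=(LH'+\Delta H)(a),\qquad \eta_2(1)-\eta_1(1)=(LH'+\Delta H)(b). \tag{2.8}$$

Call $H$ *dissipative* if it is convex and $LH''+\Delta H'\ge0$ on $[a,b]$. In that case the $\eta_i$ are convex and $\mathcal D\ge0$. An example is
$$H_0(\theta)=e^{-N(\theta-a)},\qquad LH_0''+\Delta H_0'=N(LN-\Delta)H_0>0.$$

**Lemma 2.5.** *Let the data be admissible, and let $H$ or $-H$ be dissipative. Then (2.7) holds with $J=0$, for $\Phi\ge0$ and $0\le t_1<t_2<T$. If $\operatorname{supp}\phi_r\subset I$, then*
$$\left|\int E\phi_r\,dx\Big|_{t_1}^{t_2}+\iint\mathcal D\phi_r\right|\le K\sup|\Pi|\,\frac{t_2-t_1}{r^2},\qquad \left|\int w\phi_r\,dx\Big|_{t_1}^{t_2}\right|\le K\frac{t_2-t_1}{r^2}, \tag{2.9}$$
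*with the supremum taken over $\operatorname{supp}\phi_r\times[t_1,t_2]$. If $T<\infty$, $r^2\le t<T$ and $[x_0-2r,x_0+2r]\subset I$, then*
$$\int_{t-r^2}^t\int_{|x-x_0|<r}(\theta_x^2+w_x^2)\le Kr. \tag{2.10}$$
*The derivatives are taken within each phase.*

*Proof.* If $0<w<1$ and $t_1>0$, the $\eta_i$ are smooth on the relevant range and (2.7) applies. Monotone convergence gives the case $t_1=0$. If $w\equiv0$ or $w\equiv1$, the terms containing $w_x$ or $\gamma$ are absent, and (2.8) gives the same identity.

Taking $\Phi=\phi_r$ yields the first inequality in (2.9). The second is the case $H=0$, $\eta_i(w)=w$. For $H_0$ we have $\mathcal D\ge K^{-1}(\theta_x^2+w_x^2)$, while $E$ and $\Pi$ are bounded. Using $\phi_{2r}$ gives (2.10). ∎

## 3 Proofs of the Main Results

### 3.1 Gradient Estimate for Hölder Fronts

The following criterion holds for all values of the material constants.

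**Theorem 3.1.** *Let the data be admissible and $T<\infty$. Suppose that*
$$|s(t)-s(t')|\le\Lambda|t-t'|^{1/2}\qquad\text{for }t,t'\text{ near }T. \tag{3.1}$$
*Then $s(T-)$ is a wall.*

*Proof.* Assume that $s(T-)\in I$. We shall bound the gradients, contradicting Lemma 2.1.

**Step 1. Decay at the front.** There are $\alpha,K>0$ such that the following holds for $t_0$ near $T$ and small $r$. If $m_1\le\mu\le m_2$ on $[t_0-r^2,t_0]$, then
$$m_1-K(y/r)^\alpha\le v_j(y,t_0)\le m_2+K(y/r)^\alpha,\qquad 0\le y\le r. \tag{3.2}$$

To see this, let $z$ be one of the four fields. Let $\bar z$ be its upper bound on the front, namely $m_2$ or $g_i(m_2)$. The function $W=(z-\bar z)_+$, extended by zero across the front, is a continuous subsolution of the corresponding heat equation.

By (3.1), $W$ vanishes on an interval of length $\rho$ in the bottom of
$$Z_\rho=\{|x-s(t_0)|<(\Lambda+1)\rho,\ t_0-\rho^2<t\le t_0\},\qquad\rho\le r.$$
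Comparison with the Dirichlet problem in $Z_\rho$ gives
$$\sup_{Z_{\rho/2}}W\le(1-q)\sup_{Z_\rho}W, \tag{3.3}$$
where $q>0$ depends only on $\Lambda$ and the $d_j$. Iteration gives the upper bound in (3.2). The lower bound is analogous.

**Step 2. Rescaling.** Let $M=\limsup_{t\uparrow T}\mu$. We claim that $\mu(t)\to M$.

Otherwise, choose $0<\epsilon\le\epsilon_0/2$ with $\liminf\mu<M-\epsilon$, and $t_n\uparrow T$ with $\mu(t_n)\to M$. Let $t_n-r_n^2$ be the last time before $t_n$ at which $\mu=M-\epsilon$. Then $r_n\to0$. Define
$$u^n(y,t)=u(r_ny,t_n+r_n^2t),\qquad s^n(t)=\frac{s(t_n+r_n^2t)-s(t_n)}{r_n}.$$
For large $n$,
$$\mu^n(-1)=M-\epsilon,\qquad |\mu^n-M|\le\epsilon\text{ on }[-1,0],\qquad\mu^n(0)\to M. \tag{3.4}$$

Along a subsequence, $s^n\to s^\infty$ locally uniformly on $(-\infty,0]$, and $s^\infty$ is $\frac12$-Hölder with constant $\Lambda$. The rescaled fields converge locally uniformly off the curve $x=s^\infty(t)$ to bounded solutions of (1.1). Thus $v_j^n\to v_j^\infty$ locally uniformly in $y>0$, $t\le0$. By (3.2), $v_j^\infty\le M$.

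By (3.2) and (3.4), $|v_j^n-M|\le\epsilon_0$ in a fixed rectangle $[0,\rho]\times[-\rho^2,0]$. Lemma 2.2 shows that $u^n$ and $u^n_y$ converge uniformly in a smaller rectangle. The limit solves (2.1)–(2.3) there, with $\mu^\infty(0)=M$. Lemma 2.3, followed by the strong maximum principle in each limiting phase, gives
$$v_3^\infty=v_4^\infty=M\qquad\text{for all }y>0,\ t\le0. \tag{3.5}$$

**Step 3. The limiting temperature is also constant.** This needs a separate argument, because $\gamma(M)$ may vanish. By (2.10) and (3.1), for each $R$ and large $n$,
$$\int_{-R^2}^0\int_0^R|u_y^n|^2\le K_R. \tag{3.6}$$
Since $v^n_j=v_3^n$ at $y=0$, it follows that $\int_{-R^2}^0|v_j^n-v_3^n|^2(y,t)\,dt\le K_Ry$ for $y\le R$.

Let $z=v_j^\infty-M$, with $j=1$ or $2$. By (3.5) and (3.6), $z_y$ is locally square integrable up to $y=0$, and $z$ has zero trace there. Hence
$$\delta^{-2}\int_{-R^2}^0\int_0^\delta z^2\le\int_{-R^2}^0\int_0^\delta z_y^2\longrightarrow0\qquad(\delta\to0). \tag{3.7}$$

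Return to the variables $(x,t)$ and extend $z^2$ by zero across the limiting front. Mollifying $s^\infty$ on the time scale $\delta^2$ gives $s_\delta$ with $|s_\delta-s^\infty|\le\Lambda\delta$ and $|s_\delta'|\le K/\delta$. Let $\zeta_\delta=\zeta((x-s_\delta(t))/\delta)$, where $\zeta\ge0$ is smooth, vanishes on $[-\Lambda-1,\Lambda+1]$, and equals $1$ outside a bounded set. Then
$$|\partial_t\zeta_\delta|+|\partial_x\zeta_\delta|^2+|\partial_x^2\zeta_\delta|\le K\delta^{-2}.$$

Off the front, $(z^2)_t-d_j(z^2)_{xx}\le0$. Test this inequality with $\zeta_\delta$ times a nonnegative test function. By (3.7), the terms containing derivatives of $\zeta_\delta$ tend to zero.

Thus $z^2$ is a bounded distributional subsolution on $\mathbb R\times(-\infty,0)$ that vanishes on one side of the front. Estimate (3.3) applies to it, by mollification, on arbitrarily large cylinders. Hence $z=0$, and all the $v_j^\infty$ equal $M$.

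**Step 4. Convergence of $\mu$.** By (3.6), there are $\tau_n\in(-3,-2)$ with $\int_0^1|u^n_y(y,\tau_n)|^2dy\le K$. Together with the convergence for $y>0$, this gives $v_j^n(\cdot,\tau_n)\to M$ uniformly on $[0,1]$. Also $v_j^n(1,\cdot)\to M$ uniformly on $[-3,0]$.

By (3.4), the least value of the four functions $v_j^n$ on $[0,1]\times[\tau_n,-1]$ is at most $M-\epsilon$. For large $n$, the weak maximum principle shows that it is attained at $y=0$, at a time greater than $\tau_n$. By Lemma 2.3, $v_3^n$ takes the same value at $y=1$. This contradiction proves that $\mu(t)\to M$.

**Step 5. Conclusion.** Now (3.2) gives $|v_j-M|\le\epsilon_0$ in $[0,\rho]\times[T-2\rho^2,T)$ for some $\rho>0$. Lemma 2.2 bounds $\theta_x,w_x$ in a fixed neighbourhood of the front up to time $T$. Interior and wall estimates for the heat equation bound them elsewhere. This contradicts Lemma 2.1. ∎

### 3.2 Hölder Estimate of the Front and its Consequences

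**Theorem 3.2.** *Let the data be admissible and $T<\infty$. Let $a\le a'<b'\le b$ satisfy $\max(c_1,c_2)(b'-a')<L$, and suppose that*
$$\theta\le b'\text{ in }\Omega_1,\qquad\theta\ge a'\text{ in }\Omega_2,\qquad g_i(a')\le w\le g_i(b')\text{ in }\Omega_i. \tag{3.8}$$
*Then (3.1) holds.*

*Proof.* By (1.7) we may assume $\Delta\ge0$. We first bound the advance of the front, and then use that bound to control its retreat.

**Advance.** Take
$$H(\theta)=\int_{b'}^\theta e^{\Delta(b'-\lambda)/L}\,d\lambda,\qquad\eta_1=0,\qquad\eta_2=L. \tag{3.9}$$
Then $LH'+\Delta H=L$, so $J=0$, and $-H$ is dissipative.

We claim that $\nu:=L+c_2H(a')>0$. For $\Delta=0$ this is the hypothesis. For $\Delta>0$, the inequality $e^x\le(1-x)^{-1}$, valid for $x<1$, gives
$$-H(a')=\frac L\Delta\big(e^{\Delta(b'-a')/L}-1\big)<\frac L\Delta\big(e^{\Delta/c_1}-1\big)\le\frac L{c_2}.$$
Thus $E\le0$ in the solid and $E\ge\nu$ in the liquid.

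Suppose $t_1<t_2$ and $s(t_2)-s(t_1)=2r>0$. Centre $\phi_r$ at the midpoint of these positions. Its support is liquid at time $t_1$ and solid at time $t_2$. Since $\mathcal D\le0$, (2.9) gives $\nu\le K(t_2-t_1)/r^2$. Therefore
$$s(t_2)-s(t_1)\le\Lambda_1(t_2-t_1)^{1/2},\qquad0\le t_1<t_2<T. \tag{3.10}$$

**Retreat.** Take the dissipative function $H=\theta-a'$. By the convexity of $\eta_2$ and the identity $J=0$,
$$\eta_2(g_1(\lambda))\ge\eta_2(g_2(\lambda))+h(\lambda)\gamma(\lambda)=\eta_1(g_1(\lambda))+L+\Delta(\lambda-a').$$
Hence
$$\eta_2\ge\eta_1+L\qquad\text{on }[g_1(a'),1]. \tag{3.11}$$

Suppose $T/2\le t_1<t_2$ and $s(t_1)-s(t_2)=4r$, where $0<r\le\Lambda_1\sqrt{T/2}$. Put $x_0=s(t_1)-2r$. By (3.10), the rectangle
$$|x-x_0|<r,\qquad t_1-r^2/\Lambda_1^2<t\le t_1$$
lies in the solid. So $|w_x(\cdot,t_1)|\le K/r$ for $|x-x_0|\le r/2$.

Let $0<\delta<1/2$, centre $\phi_{\delta r}$ at $x_0$, and put
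$$\bar w_k=\int w(\cdot,t_k)\phi_{\delta r},\qquad\tau=\frac{t_2-t_1}{\delta^2r^2}.$$
Let $\omega$ be a common modulus of continuity of $\eta_1,\eta_2$. The gradient bound at time $t_1$ and Jensen's inequality at time $t_2$ give
$$\int E(\cdot,t_1)\phi_{\delta r}\le c_1(b'-a')+\eta_1(\bar w_1)+\omega(K\delta),\qquad\int E(\cdot,t_2)\phi_{\delta r}\ge\eta_2(\bar w_2).$$
By (2.9), $|\bar w_2-\bar w_1|\le K\tau$, and the entropy integral increases by at most $K\tau$. Applying (3.11) at $\bar w_1$, we find
$$0<L-c_1(b'-a')\le\omega(K\delta)+\omega(K\tau)+K\tau.$$

Fix $\delta$ small. Then $\tau$ has a positive lower bound, so $t_2-t_1\ge r^2/K$. By continuity of $s$, larger retreats are excluded when $t_2-t_1$ is small. Together with (3.10), this proves (3.1). ∎

**Proof of Theorem 1.1.** By Lemma 2.4, (3.8) holds with $a'=a$ and $b'=b$. If $T<\infty$, Theorem 3.2 gives (3.1), and Theorem 3.1 shows that $s(T-)$ is a wall. ∎

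The same argument gives an explicit condition on the data that applies to every alloy.

**Corollary 3.1.** *Let $a\le a'<b'\le b$ and $\max(c_1,c_2)(b'-a')<L$. Let the data be admissible. Suppose that $\theta_0$, $g_i^{-1}(w_0)$ and the wall temperatures are at least $a'$ if $a'>a$, and at most $b'$ if $b'<b$. Then the conclusion of Theorem 1.1 holds.*

*Proof.* Let $a'>a$, and suppose $\mu(t_0)=\min_{[0,t_0]}\mu<a'$. The maximum principle gives $v_j\ge\mu(t_0)$ up to time $t_0$. Lemma 2.3 and the strong maximum principle then give $g_i^{-1}(w_0)\equiv\mu(t_0)$, which is false. So $\mu\ge a'$, and likewise $\mu\le b'$. Now (3.8) follows, and Theorems 3.2 and 3.1 apply. ∎

**Remark 3.1.** The optimality of (1.8) among admissible data follows from the classical blow-up of a supercooled pure melt [14]. Suppose $c_2(b-a)>L$; the case $c_1(b-a)>L$ is symmetric. On $\mathbb R$, take $w_0\equiv1$ and $a\le\theta_0\le b$, with $\theta_0=b$ in the solid and $\theta_0=a$ for large $x$. Then $\mu\equiv b$, $s'\ge0$, and
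$$c_2\int_{s(t)}^\infty(\theta-a)\,dx+\big(c_2(b-a)-L\big)s(t)$$
is constant. Both terms are therefore bounded. But $\theta-a\ge(b-a)\operatorname{erfc}\big((x-s_0)/(2\sqrt{\kappa_2t})\big)$ in the liquid, so $T<\infty$.

### 3.3 Logarithmic Entropy Estimate and Blow-Up

We now prove Theorem 1.2. A layer of the pure high-melting component is placed in the liquid. It cools before its composition can change, and a cold solid then forces the front through it. We show that the newly formed solid must have temperature close to $b$, once the forced cooling is subtracted. Under (1.9), the latent heat is too small for this.

By (1.7), it suffices to treat small $D_2$. All constants below are uniform for $D_2\le1$.

**Step 1. The data.** There is an increasing dissipative function whose entropy $E^*$ satisfies $E_1^*(b,1)>E_2^*(a,1)$.

- If $\Delta\ge0$, take $H=\theta-a$. By (2.8), the difference of these two values is $c_2(b-a)-L>0$.
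- If $\Delta<0$, take (3.9) with $b'=b$, which is now dissipative. The difference is $-c_2H(a)-L$. It is positive because
$$-H(a)=\frac L{|\Delta|}\big(1-e^{-|\Delta|(b-a)/L}\big)>\frac L{|\Delta|}\big(1-e^{-|\Delta|/c_1}\big)\ge\frac L{c_2}.$$

Fix $\sigma>0$ and then $T_1\ge2$ such that
$$E_1^*(b,1)>E_2^*(a+3\sigma,1),\qquad\frac{6(b-a)}{\sqrt{4\pi\kappa_2(T_1-1)}}\le\sigma. \tag{3.12}$$
Fix $w^*\in C_c^\infty(-3,3)$ with $0\le w^*\le1$ and $w^*=1$ on $[-2,2]$.

For large $n$ put
$$\xi(t)=\kappa_1n(t-T_1),\qquad e_n(x,t)=e^{-n(x-\xi(t))},\qquad s_0=\xi(0).$$
Then $\partial_te_n=\kappa_1\partial_x^2e_n$. Let $f_n=\chi_n\,(e_n(\cdot,0)-1)_+$, where $0\le\chi_n\le1$ is a smooth cutoff vanishing near $-\infty$. Take $\chi_n=1$ on a half-line so large that
$$G_{\kappa_1t}*f_n\ge e_n-2\qquad\text{on }[1,3]\times[T_1,T_1+1]. \tag{3.13}$$
Define $\theta_n^*=a-f_n$ for $x\le s_0$ and $\theta_n^*=g_2^{-1}(w^*)$ for $x\ge s_0$. The data $(s_0,\theta_n^*,w^*)$ are stable, smooth in each closed phase, and constant outside a bounded set.

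Suppose that for every large $n$ there are $D_2\le1/n$ and admissible data within $1/n$ of these, with the same $s_0$, for which $T>T_1+1$. We derive a contradiction, suppressing the index $n$ on the solutions.

By the maximum principle, $\theta\le b+1/n$. The function $f=(a-\theta)_+$ vanishes in the liquid and on the front. It is therefore a bounded subsolution of $f_t=\kappa_1f_{xx}$ on $\mathbb R$, and
$$f\le e_n. \tag{3.14}$$

**Step 2. The front does not arrive early.** Fix $R'\ge3$ with
$$(b-a)\operatorname{erfc}\frac{R'-1}{2\sqrt{\kappa_2T_1}}\le\sigma.$$
Let $R=R'+2r$ and $t_0=T_1-R/(\kappa_1n)$. We claim that, for a suitable fixed $r$ and all large $n$,
$$s(t)<-R'\qquad\text{for }0\le t\le t_0. \tag{3.15}$$

By (3.14), $a-1\le\theta\le b+1$ for $x\ge-R$ and $t\le t_0$. Use the entropy of $H_0$ in (2.9), with $\phi_r$ supported in $[-R,-R']$. If $s(t)\ge-R'$ for some $t\le t_0$, Jensen's inequality gives
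$$\eta_1(\bar w)\le c_2+\eta_2(0)+KT_1/r^2+o(1),\qquad\bar w:=\int w(\cdot,t)\phi_r\le1/n+KT_1/r^2.$$
Here $K$ is independent of $r$ and $n$, and $o(1)\to0$ as $n\to\infty$. But (2.8) gives
$$\eta_1(0)-\eta_2(0)-c_2=LN-c_1>0.$$
Choosing $r$ large proves (3.15).

Comparison in the liquid region $x>-R'$, $t\le t_0$, now yields
$$\theta\le a+\frac1n+(b-a)\,G_{\kappa_2t}*\mathbf 1_{(-3,3)}+(b-a)\operatorname{erfc}\frac{x+R'}{2\sqrt{\kappa_2t}}.$$
For $|x_0|\le1$, it also yields $1-w\le1/n+(x-x_0)^2+2D_2t$ on $|x-x_0|\le1$. Hence, for large $n$,
$$\theta(\cdot,t_0)\le a+3\sigma,\qquad1-w(\cdot,t_0)\le(1+2T_1)/n\qquad\text{on }[-1,1]. \tag{3.16}$$

**Step 3. The front crosses the layer quickly.** Put $t_1=T_1+4/(\kappa_1n)$, so that $t_1-t_0\to0$.

The function $H=\theta+N^{-1}e^{N(\theta-a)}$ is dissipative, since $LH''+\Delta H'\ge LN+2\Delta>0$ on $[a,b]$. For its entropy, $E+c_1f$, $\Pi+k_1f$ and $[\Pi]$ are bounded uniformly in $n$.

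Use (2.7) on $[0,t_1]$ with $\Phi=G_{\kappa_1(t_1-t)}*\phi(\cdot-2)$, which is justified by a cutoff at infinity. The term $E\Phi_t+\Pi\Phi_{xx}=(\Pi-\kappa_1E)\Phi_{xx}$ is bounded in $L^1$, uniformly in $n$. Together with (3.13), this gives
$$\int f(x,t_1)\phi(x-2)\,dx\ge\int\big(G_{\kappa_1t_1}*f(\cdot,0)\big)\phi(x-2)\,dx-K\ge e^n-K>0.$$
Since $f$ vanishes in the liquid, $s(t_1)>1$.

Thus $[-1,1]$ is liquid at time $t_0$ and solid at time $t_1$. By (2.9) and (3.16),
$$\int(1-w(\cdot,t_1))\phi\longrightarrow0. \tag{3.17}$$

**Step 4. Subtracting the forced cooling.** Let $\vartheta$ be the bounded solution of $\vartheta_t=\kappa_1\vartheta_{xx}$ in $\Omega_1$, with initial value $f(\cdot,0)$ and with $\vartheta=0$ on the front. The argument of Lemma 2.1, applied to this linear problem, shows that $\vartheta_x$ is continuous up to the front for $t>0$. We have $\vartheta\ge0$ and $\vartheta_x^-\le0$.

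Put $\tilde\theta=\theta+\vartheta$ in $\Omega_1$ and $\tilde\theta=\theta$ in $\Omega_2$. Then $\tilde\theta$ satisfies (1.1) and (1.2), and
$$a\le\tilde\theta\le b+1/n,\qquad k_1\tilde\theta_x^--k_2\tilde\theta_x^+=Ls'+k_1\vartheta_x^-.$$
Replacing $\theta$ by $\tilde\theta$ adds $\int k_1\vartheta_x^-H'(\mu)\Phi\,dt$ to the right side of (2.7). This term is nonpositive when $H'\ge0$ and $\Phi\ge0$. So every fixed nondecreasing dissipative $H$ satisfies
$$\int E_1(\tilde\theta,w)\phi\,\Big|_{t_1}+\int_{t_0}^{t_1}\!\!\int_{x<s(t)}D_1\eta_1''(w)w_x^2\phi\le\int E_2(\theta,w)\phi\,\Big|_{t_0}+o(1). \tag{3.18}$$

**Step 5. The logarithmic estimate.** For small $\epsilon>0$, define $H$ on $[a,b+\epsilon/2]$ by
$$H(a)=0,\qquad H'(\lambda)=e^{N(\lambda-a)}\log\frac{b-a+\epsilon}{b-\lambda+\epsilon}.$$
From now on, $K$ is independent of $\epsilon$ and $n$. We have $H''\ge0$ and $0\le H,H'\le K\log(1/\epsilon)$. Moreover,
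$$LH''+\Delta H'=(LN+\Delta)H'+\frac{Le^{N(\lambda-a)}}{b-\lambda+\epsilon}\ge\frac L{b-\lambda+\epsilon}.$$
On $[a,b]$ we have $\gamma(\lambda)\le K(b-\lambda)$ and $b-\lambda\le K(1-g_1(\lambda))$. Hence
$$\eta_1''(w)\ge K^{-1}(1-w+\epsilon)^{-2}.$$
Also $\eta_2(1)-\eta_1(1)\le K\log(1/\epsilon)$ by (2.8). Therefore (3.16)–(3.18) give
$$\limsup_{n\to\infty}\int_{t_0}^{t_1}\!\!\int_{x<s(t)}\frac{w_x^2\,\phi}{(1-w+\epsilon)^2}\le K\log\frac1\epsilon. \tag{3.19}$$

**Step 6. The temperature of the new solid.** Fix $0<\delta<b-a$, and let $\epsilon$ be so small that $\sqrt\epsilon\le1-g_1(b-\delta)$. Define
$$F(w)=b-\delta-A\log\Big(1+\frac{1-w}\epsilon\Big),\qquad A=\frac{2(b-a)}{\log(1/\epsilon)}.$$
This function is convex on $[0,1]$, and $F(g_1(\lambda))\le\lambda$ on $[a,b]$. Indeed, $F\le b-\delta$ everywhere, and $F(g_1(\lambda))\le a$ when $\lambda\le b-\delta$.

In the solid, put $Y=F(w)-\tilde\theta$. Then $Y\le0$ on the front and $Y_+\le b-a$. By the convexity of $F$,
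$$Y_t\le\big(\kappa_1Y_x+(D_1-\kappa_1)F(w)_x\big)_x.$$
Multiply by $Y_+\psi^2$ and integrate over the solid. The terms on the front vanish, and Young's inequality gives
$$\frac d{dt}\int_{x<s(t)}Y_+^2\psi^2\le K\int_{x<s(t)}\big(|F(w)_x|^2\psi^2+Y_+^2\psi'^2\big).$$

At time $t_0$ the solid does not meet $[-1,1]$. Integrating over $[t_0,t_1]$ and using (3.19), we obtain
$$\limsup_{n\to\infty}\int Y_+^2(\cdot,t_1)\,\phi\le KA^2\log\frac1\epsilon\le\frac K{\log(1/\epsilon)}.$$
By (3.17), we may replace $F(w)$ on the left by $F(1)=b-\delta$. Letting $\epsilon\to0$ and then $\delta\to0$ shows that
$$\tilde\theta(\cdot,t_1)\longrightarrow b\qquad\text{in }L^2(\phi\,dx). \tag{3.20}$$

**Step 7. Conclusion.** Apply (3.18) to $E^*$. By (3.16), (3.17) and (3.20),
$$E_1^*(b,1)\le E_2^*(a+3\sigma,1),$$
which contradicts (3.12).

Hence, for some $n$, all the solutions under consideration have $T\le T_1+1$, and we take $\epsilon^*=1/n$. If $\sqrt{T-t}\,|s'(t)|$ were bounded for one of them, (3.1) would hold. Since there are no walls, Theorem 3.1 excludes this. This proves (1.10). ∎
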